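\documentclass[12pt,reqno,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\B}{\mathcal{B}}
\newcommand{\eh}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Rips}{\mathcal{V}}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\lens}{lengths}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{utheorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Link of a Recombinant:\\ A Short Proof of the Barcode Bound\\ for Galled Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

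\begin{abstract}
Persistent homology can detect recombination in genomic data. Lesnick, Rabad\'an, and Rosenbloom made this quantitative for evolutionary histories indexed by galled trees: the $1^{\mathrm{st}}$ barcode bounds the novelty profile from below, and all higher barcodes are empty. Their proof uses discrete Morse theory, fundamental groups, and the stability of persistence.

We give a short, self-contained proof whose only topological tool is the exact sequence of a pair. The point is that, within its own loop, a recombinant has a link whose vertices form two cliques, one on each side of it. The method also shows that the higher barcodes are empty for every subsample of the history, contrary to a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Recombination and Novelty Profiles}
A recombinant organism draws its genome from two parents, and may differ greatly from every organism born before it. The \emph{novelty profile} of an evolutionary history, defined by Lesnick, Rabad\'an, and Rosenbloom \cite{LRR}, records the size of this difference for each recombinant. Recombination also leaves a topological trace. Chan, Carlsson, and Rabad\'an \cite{CCR} showed that without it, and without repeated mutations, the Vietoris--Rips barcodes $\B_i$ of a set of genomes are empty for all $i\geq 1$.

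\subsection{Barcodes as Lower Bounds of Novelty Profiles}
The main theorem of \cite{LRR} connects these two descriptions of recombination when the history is indexed by a \emph{galled tree}, a graph assembled from edges and loops in a tree-like pattern.

\begin{utheorem}[{\cite[Theorem 6.25]{LRR}}]
For a history $\eh$ indexed by a galled tree:
\begin{enumerate}[(i)]
\item The intervals of $\B_1(\eh)$ correspond to distinct recombinants, and no interval is longer than the novelty of its recombinant.
\item There are no intervals in degree $2$ or higher.
\end{enumerate}
\end{utheorem}

Our purpose is to give a simpler proof. The precise statement is Theorem~\ref{Thm:Main}. With the scale convention of \cite{LRR}, the proof bounds each length by \emph{half} the novelty, which is sharp.

\subsection{Prior Topological Work}
The proof in \cite{LRR}, the only earlier one we know, has two stages. The first splits the homology of the history into contributions from its loops. The second treats a single loop, which is an \emph{almost linear} metric space: a subset of $\R$ with one extra point. We keep this plan.

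The splitting rests on a formula for metric wedge sums, found independently in \cite[Proposition 6.7]{LRR} and by Adamaszek et al.\ \cite{Gluing}. Lim, M\'emoli, and Okutan \cite{LMO} gave another proof, and Chach\'olski et al.\ \cite{CJST} and G\'omez \cite{Gomez} generalized the formula. Our Lemma~\ref{Lem:Split} is the observation behind \cite[Proposition 6.7]{LRR}, expressed in relative chains.

Studying an added vertex through its link is also standard; see \cite[Section 4]{CJST}. The closest precedent we know is due to Goff \cite[Lemma 3.1 and Theorem 3.2]{Goff}, who bounds the first Betti number of a Euclidean Rips complex by counting components of links.

\subsection{Mathematical Contributions}
Most of the work in \cite{LRR} lies in the second stage \cite[Theorem 6.13]{LRR}. There the authors build three discrete gradient vector fields, classify the critical simplices, extract a basis of the fundamental group, and compare generators across scales. They also invoke the theorem of \cite{CCR} and, for the length bound, a stability theorem.

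We replace all of this by a look at the link of the extra point $p$. The point $p$ divides the line into two sides, independently of the scale, and its neighbors on either side form a clique. Let $a$ and $b$ be the points nearest to $p$ on the two sides. Then the single class $[b]-[a]$ in the link accounts for all homology of positive degree. This class appears when both $a$ and $b$ are joined to $p$, and it is gone by the time $a$ is joined to $b$. One triangle inequality bounds its lifetime.

The same tools show that part (ii) holds for every subsample (Theorem~\ref{Thm:Subsample}), which was conjectured to fail in \cite[Example 6.26]{LRR}.

\subsection*{Outline}
Sections~\ref{Sec:Histories} and~\ref{Sec:Galled} involve no topology. They recall the definitions and prove the metric facts we need, including those left to the reader in \cite{LRR}. Section~\ref{Sec:Prelim} contains two lemmas on Rips complexes, and Section~\ref{Sec:Barcodes} proves the main theorem. Section~\ref{Sec:Subsample}, on subsamples, is not needed for that proof.

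\section{Evolutionary Histories and Novelty Profiles}\label{Sec:Histories}
The definitions in this section come from \cite{LRR}. A \emph{phylogenetic graph} is a finite directed acyclic graph $G$ in which one vertex, the \emph{root}, has no parent, and every other vertex is a \emph{clone} (one parent) or a \emph{recombinant} (two parents). We write $V$ for the vertex set and $\mathcal R^G$ for the set of recombinants. Each vertex counts as its own ancestor and descendant. Paths ignore edge directions unless they are called directed.

\begin{definition}[Evolutionary History]\label{Def:History}
A \emph{history} $\eh$ indexed by $G$ assigns to each vertex $v$ a finite set $\eh_v$, the \emph{mutations carried by} $v$, so that:
\begin{enumerate}[1.]
\item A clone carries every mutation of its parent.
\item Each mutation has exactly one \emph{origin}, that is, one carrier none of whose parents is a carrier.
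\item A recombinant $r$ with parents $u,v$ satisfies $\eh_u\cap\eh_v\subseteq\eh_r\subseteq\eh_u\cup\eh_v$.
\end{enumerate}
We give $V$ the pseudometric in which $d(x,y)$ is the number of mutations carried by exactly one of $x$ and $y$.
\end{definition}

\begin{remark}
Condition 2 is the infinite sites assumption as explained in \cite[Remark 2.3]{LRR}. The formal definition there asks for a carrier $v$ lying on every directed path from the root to a carrier. This implies our condition. Indeed, let $D$ be the set of vertices that directed paths from the root can reach only through $v$. It contains all carriers, and all parents of vertices in $D\setminus\{v\}$. By conditions 1 and 3 and induction, every vertex of $D$ is a carrier, so $v$ is the only origin. Our results therefore apply under either formulation.
\end{remark}

\begin{definition}[Novelty Profiles]
A \emph{time function} is a map $t:V\to\R$ that increases strictly along directed edges. The \emph{temporal novelty} of a recombinant $r$ is
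\[\N(r,t):=\min\{d(v,r)\mid t(v)<t(r)\}.\]
Let $F$ be the forest left when the edges into recombinants are deleted from $G$. In the complete graph on $V$, weighted by $d$, choose a spanning tree $T$ of least weight among those containing $F$. The \emph{topological novelty profile} $\T(\eh)$ is the list of weights of the edges of $T\setminus F$.
\end{definition}

Lists are sorted in decreasing order, and $A\leq B$ means that $A$ has no more entries than $B$ and $A_j\leq B_j$ for each index $j$ of $A$.

We use the axioms only through the next lemma, a form of the convexity of characters familiar from phylogenetics \cite{SS}.

\begin{lemma}\label{Lem:Additive}
Suppose that a vertex $c$ lies on every path from $x$ to $y$ whose vertices are all ancestors of $x$ or of $y$. Then $d(x,y)=d(x,c)+d(c,y)$.
\end{lemma}

\begin{proof}
Fix a mutation. By condition 2, we can walk from any carrier up to the origin through carriers. By conditions 1 and 3, we can walk from any non-carrier up to the root through non-carriers. So if $x$ and $y$ agree on the mutation, they are joined by a path of ancestors which all agree with them, and $c$ is on this path. The mutation then contributes $0$ to both sides of the equation. If $x$ and $y$ disagree, it contributes $1$ to both sides.
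\end{proof}

\section{Histories Indexed by Galled Trees}\label{Sec:Galled}

\begin{definition}[Galled Tree]
A \emph{loop} is a union of two directed paths from a source to a different sink which share only their endpoints. A \emph{piece} is a loop or a single directed edge. A \emph{galled tree} is a graph built from one vertex by attaching pieces one at a time, each by identifying its source with a vertex already present.
\end{definition}

This is the recursive definition of \cite[Section 4]{LRR}, with rooted trees broken into their edges. Each recombinant $r$ is the sink of exactly one loop, denoted $\Pi^r$. We use the same symbol for a piece and its vertex set. From now on, $\eh$ is a history indexed by a galled tree $G$.

Deleting the edges of a piece $\Pi$ from $G$ leaves one component for each $w\in\Pi$: this is true when $\Pi$ is attached, and each later piece enlarges just one component. Write $\Pi_w$ for the vertex set of the component of $w$. If $w$ is the source of $\Pi$, then $\Pi_w$ contains all earlier pieces. Otherwise $\Pi_w$ consists of descendants of $w$.

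Call a finite pseudometric space $L$ \emph{linear} if there is a map $h:L\to\R$ with $d(x,y)=|h(x)-h(y)|$ for all $x,y\in L$.

\begin{proposition}\label{Prop:Metric}
\mbox{}
\begin{enumerate}[(i)]
\item If $w\neq w'$ are vertices of a piece $\Pi$, and $x\in\Pi_w$, $y\in\Pi_{w'}$, then
\[d(x,y)=d(x,w)+d(w,y)=d(x,w)+d(w,w')+d(w',y).\]
\item For each recombinant $r$, the space $\Pi^r\setminus\{r\}$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), every path from $x$ to $y$ contains $w$, and every path from $w$ to $y$ contains $w'$; apply Lemma~\ref{Lem:Additive}. For (ii), let $u$ be an end of the path $\Pi^r\setminus\{r\}$, and let $u,x,y$ occur in this order along it. Every path in $G$ from $u$ to $y$ contains $x$ or $r$, and $r$ is not an ancestor of $u$ or $y$. By Lemma~\ref{Lem:Additive}, $d(x,y)=d(u,y)-d(u,x)$, so we may take $h=d(u,\cdot)$.
\end{proof}

Let $\delta_r$ be the distance from $r$ to the nearest vertex of $\Pi^r\setminus\{r\}$. Both notions of novelty reduce to these numbers; compare \cite[Proposition 4.5]{LRR}.

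\begin{proposition}\label{Prop:Novelty}
We have $\N(r,t)=\delta_r$ for every time function $t$, and $\T(\eh)$ is the list of the numbers $\delta_r$, $r\in\mathcal R^G$.
\end{proposition}

\begin{proof}
Put $D_r:=(\Pi^r)_r$. By Proposition~\ref{Prop:Metric}\,(i),
\begin{equation}\label{Eq:Cut}
d(x,y)\geq\delta_r\qquad\text{for all }x\in D_r,\ y\notin D_r.
\end{equation}
The vertices $v$ with $t(v)<t(r)$ lie outside $D_r$ and include $\Pi^r\setminus\{r\}$. Hence $\N(r,t)=\delta_r$.

Number the recombinants so that $\delta_{r_1}\geq\delta_{r_2}\geq\cdots$. Given a spanning tree $T\supseteq F$ and an index $j$, delete from $T$ the edges of $T\setminus F$ of weight at least $\delta_{r_j}$. For $r\in\{r_1,\dots,r_j\}$, no remaining edge joins $D_r$ to its complement: those outside $F$ are too short by \eqref{Eq:Cut}, and the only edges of $G$ that do so point to $r$, so are not in $F$. As distinct vertices cannot descend from each other, the root and $r_1,\dots,r_j$ now lie in $j+1$ different components. So at least $j$ edges were deleted, and the $j^{\mathrm{th}}$ largest weight in $T\setminus F$ is at least $\delta_{r_j}$.

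Equality holds for all $j$ if we add to $F$ an edge from each $r$ to a nearest vertex of $\Pi^r\setminus\{r\}$. The result is a spanning tree, since it is obtained by joining each non-root vertex to one proper ancestor.
\end{proof}

\section{Topological Preliminaries}\label{Sec:Prelim}

\subsection{Persistent Homology}
Let $X$ be a finite pseudometric space. For $s\geq0$, the \emph{Vietoris--Rips complex} $\Rips(X)_s$ has as simplices the nonempty subsets of diameter at most $2s$. Fix a coefficient field, and for $i\geq 0$ let $H_i(X)$ be the persistence module $s\mapsto\tilde H_i(\Rips(X)_s)$, with maps induced by inclusion. (The empty complex has $\tilde H_i=0$ for $i\geq0$.)

An \emph{interval module} is one-dimensional on an interval, with isomorphisms as its maps there, and zero elsewhere. The module $H_i(X)$ is a direct sum of interval modules, and the multiset of intervals is unique \cite{CB}; it is the \emph{barcode} $\B_i(X)$. We write $\lens(\B_i(X))$ for the list of their lengths. A nonzero submodule of an interval module is the interval module of a subinterval, since once it is nonzero it stays so to the end of the interval.

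\subsection{Homology Relative to a Star}
The \emph{star} of $q\in X$ in $\Rips(X)_s$ consists of the simplices whose vertices all lie within distance $2s$ of $q$. Let $C(X,q)_s$ be the chain complex of $\Rips(X)_s$ relative to this star. The star is a cone, so $C(X,q)_s$ computes $\tilde H_*(\Rips(X)_s)$, naturally in $s$.

\begin{lemma}\label{Lem:Split}
Let $X=P\cup Q$ with $P\cap Q=\{q\}$. Suppose that
\[d(x,y)\geq\max\{d(x,q),d(y,q)\}\qquad\text{for all }x\in P\setminus\{q\},\ y\in Q\setminus\{q\}.\]
Then the inclusions induce an isomorphism $H_i(P)\oplus H_i(Q)\cong H_i(X)$ for each $i$.
\end{lemma}

\begin{proof}
A simplex meeting both $P\setminus\{q\}$ and $Q\setminus\{q\}$ lies in the star of $q$. So each simplex outside the star lies in exactly one of $P$ and $Q$, and $C(X,q)_s=C(P,q)_s\oplus C(Q,q)_s$.
\end{proof}

Taking $P=\{x,q\}$ with $d(x,q)=0$, we see that repeated points do not affect barcodes. Thus $\B_i(\eh)$, defined in \cite{LRR} from the metric space of distinct genomes, equals $\B_i(V)$.

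\begin{corollary}\label{Cor:Linear}
If $L$ is linear, then $H_i(L)=0$ for $i\geq1$.
\end{corollary}

\begin{proof}
This is clear if $|L|\leq2$. Otherwise order $L$ along the line, apply Lemma~\ref{Lem:Split} at the second point, and induct.
\end{proof}

\begin{lemma}\label{Lem:Link}
Let $X=L\sqcup\{p\}$, and let $K_s:=\Rips(\{x\in L\mid d(x,p)\leq2s\})_s$ be the link of $p$. If $i\geq1$ and $H_i(L)=0$, then $H_i(X)$ is isomorphic to a submodule of $s\mapsto\tilde H_{i-1}(K_s)$.
\end{lemma}

\begin{proof}
The simplices outside the star of $p$ are those of $\Rips(L)_s$ not in $K_s$. So $C(X,p)_s$ is the chain complex of the pair $(\Rips(L)_s,K_s)$. The exact sequence of this pair, which is natural in $s$, reads
\[0=\tilde H_i(\Rips(L)_s)\longrightarrow\tilde H_i(\Rips(X)_s)\longrightarrow\tilde H_{i-1}(K_s).\qedhere\]
\end{proof}

\section{Barcodes of Histories Indexed by Galled Trees}\label{Sec:Barcodes}

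\subsection{Almost Linear Spaces}

\begin{proposition}\label{Prop:Almost}
Let $X=L\sqcup\{p\}$ with $L$ linear and nonempty, and let $\delta$ be the distance from $p$ to $L$. Then $H_i(X)=0$ for $i\geq2$, and $\B_1(X)$ is empty or consists of one interval, of length at most $\delta/2$.
\end{proposition}

\begin{proof}
By Corollary~\ref{Cor:Linear}, neither $\Rips(L)_s$ nor the link $K_s$ has homology in positive degrees. So Lemma~\ref{Lem:Link} shows that $H_i(X)=0$ for $i\geq2$, and that $H_1(X)$ embeds in the module $M_s:=\tilde H_0(K_s)$. It remains to show that $M$ is zero or an interval module of length at most $\delta/2$.

Let $u$ be a leftmost point of $L$, and put $h:=d(u,\cdot)$ on all of $X$. For $x,y\in L$,
\[d(x,y)=|h(x)-h(y)|\qquad\text{and}\qquad|h(x)-h(p)|\leq d(x,p).\]
Divide $L$ into two \emph{sides}, according to whether $h(x)\leq h(p)$ or $h(x)>h(p)$. The vertices of $K_s$ on these sides have $h$-values in $[h(p)-2s,h(p)]$ and $[h(p),h(p)+2s]$, respectively. Hence \emph{any two vertices of $K_s$ on the same side are adjacent}.

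If one side of $L$ is empty, then $M=0$. Otherwise choose a point nearest to $p$ on each side, and name the two points so that $\delta=d(a,p)\leq d(b,p)$. For $2s<d(b,p)$, the link has no vertex on the side of $b$, so $M_s=0$. For $2s\geq d(b,p)$, every vertex of $K_s$ is connected to $a$ or $b$, so $M_s$ is spanned by $[b]-[a]$. This class vanishes once also $2s\geq d(a,b)$. Thus $M$ is zero or the module of an interval contained in $[d(b,p)/2,\,d(a,b)/2)$. Finally,
\[d(a,b)-d(b,p)\leq d(a,p)=\delta.\qedhere\]
\end{proof}

\subsection{Inference about Recombination from Barcodes}

\begin{theorem}\label{Thm:Main}
Let $\eh$ be a history indexed by a galled tree $G$, and let $t$ be any time function.
\begin{enumerate}[(i)]
\item $\B_1(\eh)$ is the disjoint union of the barcodes $\B_1(\Pi^r)$, $r\in\mathcal R^G$, each of which has at most one interval. The resulting canonical injection $\phi:\B_1(\eh)\hookrightarrow\mathcal R^G$ satisfies
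\[\len(I)\leq\tfrac12\,\N(\phi(I),t)\qquad\text{for all }I\in\B_1(\eh).\]
In particular, $\lens(\B_1(\eh))\leq\frac12\T(\eh)\leq\T(\eh)$.
\item $\B_i(\eh)=\emptyset$ for $i\geq2$.
\end{enumerate}
\end{theorem}

\begin{proof}
When a piece is attached at a vertex $q$, Proposition~\ref{Prop:Metric}\,(i) gives $d(x,y)=d(x,q)+d(q,y)$ for every old vertex $x$ and new vertex $y$. So Lemma~\ref{Lem:Split} applies at each step in the construction of $G$. A single edge contributes no homology in positive degrees, and therefore
\[H_i(V)\cong\bigoplus_{r\in\mathcal R^G}H_i(\Pi^r)\qquad\text{for }i\geq1.\]
By Propositions~\ref{Prop:Metric}\,(ii) and~\ref{Prop:Almost}, the summand of $r$ vanishes for $i\geq2$, and for $i=1$ it has at most one interval, of length at most $\delta_r/2$. By Proposition~\ref{Prop:Novelty}, the numbers $\delta_r$ are the novelties $\N(r,t)$ and also the entries of $\T(\eh)$.
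\end{proof}

\begin{example}
The constant $\frac12$ cannot be lowered. Let $A$ and $B$ be disjoint sets of size $n\geq1$, and take a four-vertex loop with genomes $\emptyset$, $A$, $B$, and $A\cup B$. The recombinant has novelty $n$, and $\B_1(\eh)=\{[n/2,n)\}$.
\end{example}

\section{Relaxing the Complete Sampling Assumption}\label{Sec:Subsample}
A subsample can have more intervals in degree one than the history has recombinants \cite[Example 6.26]{LRR}. In higher degrees, however, sampling creates nothing.

Call a finite pseudometric space \emph{tree-like} if its distances are realized by points of a tree with nonnegative edge lengths. In this section only, we use the theorem of Chan, Carlsson, and Rabad\'an that a tree-like space has $H_i=0$ for all $i\geq1$ \cite[Supplementary Information, Theorem 2.1]{CCR}. We also split a sample at a vertex which need not belong to it; decompositions of this kind are due to G\'omez \cite[Section 5]{Gomez}.

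\begin{theorem}\label{Thm:Subsample}
If $\eh$ is indexed by a galled tree, then $\B_i(S)=\emptyset$ for all $S\subseteq V$ and $i\geq2$.
\end{theorem}

\begin{proof}
Suppose not, and let $S$ be a smallest counterexample. Add a new root with the same genome as the old one, joined to it by an edge; this edge becomes the first piece of $G$.

We claim that for any piece $\Pi$ and $w\in\Pi$, one of the sets $P:=S\cap\Pi_w$ and $Q:=S\setminus\Pi_w$ has at most one point. Let $z\in S$ be nearest to $w$. For $x\in P$ and $y\in Q$,
\[d(x,z)\leq d(x,w)+d(w,z)\leq d(x,w)+d(w,y)=d(x,y),\]
and likewise $d(y,z)\leq d(x,y)$. By Lemma~\ref{Lem:Split}, $H_i(S)\cong H_i(P\cup\{z\})\oplus H_i(Q\cup\{z\})$. If $P$ and $Q$ both had two or more points, this would give a smaller counterexample. The claim follows.

Say that $x$ lies \emph{beyond} a piece $\Pi$ with source $q$ if $x\notin\Pi_q$. All of $S$ lies beyond the first piece, and $|S|\geq2$. Let $\Pi$ be the last piece with at least two points of $S$ beyond it. For $x\in S$, define $w_x\in\Pi$ by $x\in\Pi_{w_x}$. Then for distinct $x,y\in S$,
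\begin{equation}\label{Eq:Hang}
d(x,y)=d(x,w_x)+d(w_x,w_y)+d(w_y,y).
\end{equation}
If $w_x\neq w_y$, this is Proposition~\ref{Prop:Metric}\,(i). If $w_x=w_y=w$, then by the claim $w$ is not the source of $\Pi$. One of the two points differs from $w$, and so lies beyond a later piece with source $w$. The other point does not lie beyond that piece, by the choice of $\Pi$. Proposition~\ref{Prop:Metric}\,(i) for the later piece now gives \eqref{Eq:Hang}.

By \eqref{Eq:Hang}, a subset of $S$ is tree-like whenever its points $w_x$ form a linear space: hang each $x$ from $w_x$ by an edge of length $d(x,w_x)$. So if $\Pi$ is an edge, $S$ is tree-like. If $\Pi$ is a loop with sink $r$, then $S\cap\Pi_r$ and $S\setminus\Pi_r$ are both tree-like, and by the claim one of them has at most one point. In either case $S=L\sqcup\{p\}$ with $L$ tree-like. Subsets of $L$ are tree-like too, so Lemma~\ref{Lem:Link} gives $H_i(S)=0$ for $i\geq2$, a contradiction.
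\end{proof}

\section{Discussion}
On the way to their main theorem, the authors of \cite{LRR} also determine the homotopy type of $\Rips(X)_s$ for $X=L\sqcup\{p\}$ almost linear. Our proof has no need of this, but it can be read off from the same link. The components of $\Rips(L)_s$ and of $K_s$ are contractible: delete a leftmost vertex, whose link is a simplex or empty, and induct. The complex $\Rips(X)_s$ is obtained from $\Rips(L)_s$ by coning off $K_s$, which has at most two components. So the component of $p$ is homotopy equivalent to a circle if $K_s$ has two components lying in the same component of $\Rips(L)_s$, and is contractible otherwise. With integer coefficients, the embedding of Lemma~\ref{Lem:Link} sends a generator of each such circle to $[b]-[a]$. Hence the inclusions between these circles are homotopy equivalences.

\end{document}
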